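# A short proof that graphs without large creatures and skinny ladders are tame

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gajarský, Jaffke, Lima, Novotná, Pilipczuk, Rzążewski and Souza proved that graphs with no $k$-creature and no $k$-skinny-ladder induced minor have polynomially many minimal separators. We give a short, self-contained proof, with a polynomial of smaller degree. An optional refinement lowers the degree to $k^{O(\log k)}$.

## 1. Introduction

Graphs are finite and simple. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. We say that $X$ *dominates* $T$ if $T\subseteq N(X)$. Two sets are *anticomplete* if they are disjoint and no edge joins them. Connected sets are nonempty. **All paths are induced**, and we identify a path with its vertex set.

A set $S$ is a *minimal separator* of $G$ if $G-S$ has distinct components $A,B$ with $N(A)=N(B)=S$.

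A *$k$-creature* is a tuple $(K,L,X,Y)$ of disjoint vertex sets, with $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$, such that:

- $K$ is connected, dominates $X$, and is anticomplete to $Y\cup L$;
- $L$ is connected, dominates $Y$, and is anticomplete to $X\cup K$;
- $x_iy_j$ is an edge if and only if $i=j$.

Dropping pairs $x_i,y_i$ turns any larger creature into a $k$-creature.

The *$k$-skinny ladder* consists of two anticomplete paths $p_1\dots p_k$ and $q_1\dots q_k$ and further vertices $r_1,\dots,r_k$, where $r_i$ is adjacent exactly to $p_i$ and $q_i$. An *induced minor* is obtained by deleting vertices and contracting edges.

**Theorem.** *If an $n$-vertex graph $G$ has no $k$-creature and no $k$-skinny-ladder induced minor, then $G$ has at most $n^{(4k^2)^{k+1}}$ minimal separators.*

### Previous results

Abrishami et al. [1] conjectured that excluding a $k$-creature is enough for a polynomial bound. Gartland and Lokshtanov [3] disproved this. They obtained a quasi-polynomial bound when the skinny ladder is also excluded, and conjectured a polynomial one. Gajarský et al. [2, Theorem 2] proved that conjecture, with degree $O(k^3(8k^2)^{k+2})$. Their theorem yields the dichotomies in [2, 5]. To my knowledge, theirs is the only previous proof and gives the best previous degree.

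That proof has two halves, linked by an invariant $\zeta(S)$. This is the largest size of an independent subset of $S$ in which no two vertices have a common neighbour outside $S$.

- Separators with small $\zeta$ are counted by an induction that changes both the graph and the separator. It uses five claims and a counting lemma from [3].
- Separators with large $\zeta$ are excluded using Lemmas 8, 9, 13 and 14 of [3], together with an inspection of the proof of Lemma 15 there.

### What is new

We replace both halves by one induction, in which the graph and the separator stay fixed and $\zeta$ does not appear. We cover the separator by boundedly many sets from a family of polynomial size. The induction is on the number of pairwise anticomplete paths that dominate the part still to be covered.

The main new step is Lemma 4. It applies to any subset of the separator dominated by two suitable paths, whatever the edges and common neighbours within that subset. This is why no well-separated subset has to be extracted first.

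Sections 2–4 contain the whole proof and use no outside result. Section 5 contains two optional complements, including the new degree bound $k^{O(\log k)}$.

### Ideas taken from earlier work

Lemmas 1 and 2 are versions of lemmas of [3], and are proved here in full. Working along dominating paths until a ladder or a creature appears is also in the spirit of [3]. Using the trace of a vertex inside the separator, and the choice of $v$ and of a few of its neighbours in Lemma 3, follow [2]. Lemma 4 adapts Seidenberg's labelling proof of the Erdős–Szekeres theorem [6] and the two-point piercing of pairs of intervals due to Gyárfás and Lehel [4].

## 2. Two facts about creatures

Let $G$ be as in the theorem. If $n\le1$, there is no minimal separator. If $k=1$, there is no three-vertex path, so only the empty set can be a minimal separator. Hence assume $n,k\ge2$.

A *trace* is a set $N(v)\cap N(C)$, where $v$ is a vertex and $C$ is a connected set anticomplete to $\{v\}$.

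**Lemma 1.** *There are at most $n^{k+1}$ traces.*

*Proof.* Let $U=N(v)\cap N(C)$ be a trace. For $W\subseteq N(v)\setminus U$, let $C_W$ be the component of $G-N[W\cup\{v\}]$ containing $C$. The equality
$$N(v)\cap N(C_W)=U$$
holds for $W=N(v)\setminus U$. Choose a minimal $W$ for which it holds.

For each $w\in W$, the connected set $C_{W\setminus\{w\}}$ strictly contains $C_W$, so it contains a vertex $y_w\in N(C_W)$. This vertex lies in $N[W\cup\{v\}]$ but not in $N[(W\setminus\{w\})\cup\{v\}]$. Thus it is outside $W\cup\{v\}$, and its only neighbour there is $w$.

If $W\neq\emptyset$, then $(\{v\},C_W,W,\{y_w:w\in W\})$ is a $|W|$-creature. Hence $|W|\le k-1$. So $U$ is determined by $k+1$ vertices: $v$, a list of $W$ padded to length $k-1$ with copies of $v$, and one vertex of $C_W$. ∎

**Lemma 2.** *Let $C,D$ be anticomplete connected sets, and let $v\in D$. There are fewer than $k$ paths in $D$, all starting at $v$, whose union dominates $N(C)\cap N(D)$.*

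*Proof.* Let $D'\subseteq D$ be a minimal connected set that contains $v$ and dominates $N(C)\cap N(D)$. If $D'=\{v\}$, one path suffices. Otherwise take a breadth-first search tree of $G[D']$ rooted at $v$, and let $X$ be its set of non-root leaves.

By minimality, each $x\in X$ has a neighbour $y_x\in N(C)\cap N(D)$ with no other neighbour in $D'$. Then $(D'\setminus X,C,X,\{y_x:x\in X\})$ is a creature, so $|X|<k$. The root-to-leaf paths are induced and cover $D'$. ∎

## 3. Covering a separator by traces

Fix a minimal separator $S$ and distinct components $A,B$ of $G-S$ with $N(A)=N(B)=S$.

The *cost* $\mu(T)$ of a set $T\subseteq S$ is the least number of traces **disjoint from $A$** whose union contains $T$. Cost is monotone and subadditive. Two kinds of sets have cost at most one:

**(a)** $S\cap N(x)$, where $x\notin S$. This set is itself a trace: it equals $N(x)\cap N(C)$ for any $C\in\{A,B\}$ not containing $x$.

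**(b)** $S\cap N(v)\cap N(C)$, where $v\in S$, and $C\subseteq B$ is connected (or empty) and anticomplete to $\{v\}$. Indeed, $N(C)\subseteq B\cup S$ is disjoint from $A$.

Call $T\subseteq S$ *$d$-fold* if there are $d$ pairwise anticomplete paths in $A\cup B$, at least one of them in $B$, each of which dominates $T$. The next two lemmas are the base and the step of a downward induction on $d$.

**Lemma 3.** *Every $(k+1)$-fold set $T$ has cost at most $k+1$.*

*Proof.* Assume $T\ne\emptyset$, and let the paths be $Q\subseteq B$ and $P_1,\dots,P_k$. Orient $Q$. Choose $v\in T$ whose first neighbour $y$ on $Q$ is as late as possible, and let $C$ be the part of $Q$ strictly before $y$. Then $C$ dominates $T'=T\setminus N(y)$, and $v\notin T'$. By (a), it suffices to show $\mu(T')\le k$. We may assume that $T'$, and hence $C$, is nonempty.

Let $D$ consist of $v$ and its neighbours in $P_1\cup\dots\cup P_k$. This set is connected and anticomplete to $C$.

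We claim that $D$ dominates $T'$. Suppose that $s\in T'$ has no neighbour in $D$. For each $i$, take a shortest path from $v$ to $s$ with interior in $P_i$. It begins $v,x_i,y_i$ with $x_i,y_i\in P_i$, since $s$ has no neighbour in $D$. Let $L$ consist of all the later vertices of these $k$ paths, including $s$. Then
$$(\{v\},\,L,\,\{x_1,\dots,x_k\},\,\{y_1,\dots,y_k\})$$
is a $k$-creature, a contradiction.

Thus $T'\subseteq N(C)\cap N(D)$. A path in $D$ starting at $v$ has at most two vertices. By Lemma 2, $T'$ is therefore dominated by $v$ together with at most $k-1$ vertices of $A\cup B$. Now (b) and (a) give $\mu(T')\le k$. ∎

**Lemma 4.** *Let $P\subseteq A\cup B$ and $Q\subseteq B$ be anticomplete paths, each dominating $T\subseteq S$. For a vertex $z$ of either path, let $T_z$ be the set of vertices of $T$ with neighbours on that path strictly on both sides of $z$. Then there is $Z\subseteq P\cup Q$ with*
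$$|Z|\le 2k^2\qquad\text{and}\qquad \mu\Big(T\setminus\bigcup_{z\in Z}T_z\Big)\le 2k^3 .$$

*Proof.* Orient both paths. For $s\in T$, let $P(s)$ be the subpath of $P$ from the first to the last neighbour of $s$, and define $Q(s)$ likewise. For subpaths $I,J$ of one path, write $I<J$ if $I$ ends strictly before $J$ begins.

Consider a sequence $r_1,\dots,r_m$ of pairwise nonadjacent vertices of $T$ with $Q(r_1)<\dots<Q(r_m)$. Call it *rising* if $P(r_1)<\dots<P(r_m)$, and *falling* if $P(r_1)>\dots>P(r_m)$.

A rising or falling sequence has fewer than $k$ terms. Indeed, given one with $k$ terms, partition $P$ into $k$ subpaths, each containing one $P(r_i)$, and do the same for $Q$. Contracting these subpaths in $G[P\cup Q\cup\{r_1,\dots,r_k\}]$ gives the $k$-skinny ladder.

Label each $s\in T$ by two numbers: the lengths of a longest rising and of a longest falling sequence starting at $s$. There are fewer than $k^2$ labels. So it suffices to find, for each label class, at most two vertices $z$ whose sets $T_z$ cover the class up to a set of cost at most $2k$. Note that
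$$z\in P(s)\cup Q(s)\quad\Longrightarrow\quad s\in T_z\cup N(z).\tag{1}$$

List the class as $s_1,s_2,\dots$ so that $Q(s_{i+1})$ begins no later than $Q(s_i)$. If all the $P(s_i)$ have a common vertex, we are done by (1) and (a). Otherwise let $t\ge2$ be least such that $P(s_t)$ is disjoint from the subpath
$$J=P(s_1)\cap\dots\cap P(s_{t-1}).$$
Put $w=s_t$. Reversing $P$ only exchanges rising and falling, so we may assume $P(w)<J$.

Let $x$ be the first vertex of $J$. It is the first vertex of $P(v)$ for some $v\in\{s_1,\dots,s_{t-1}\}$. Let $y$ be the first vertex of $Q(w)$, and let $C$ be the part of $Q$ strictly before $y$.

Let $R$ be the union of a longest rising sequence starting at $v$ and a longest falling sequence starting at $w$. Then $|R|\le 2k-2$. For every $r\in R$, the subpath $Q(r)$ begins at or after $y$, so $R$ is anticomplete to $C$.

Consider any $s$ in the class with $x\notin P(s)$ and $y\notin Q(s)$. It comes after $s_t$ in the list, so $Q(s)\subseteq C$. Since $P(s)$ lies on one side of $x$, either $P(s)<P(v)$ or $P(s)>P(w)$. If $s$ had no neighbour in $R$, we could put it in front of the rising sequence from $v$ or the falling sequence from $w$. This is impossible, because $s$, $v$ and $w$ have the same label. Hence $s\in N(r)\cap N(C)$ for some $r\in R$.

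By (1), the class is therefore covered by $T_x$, $T_y$ and the sets
$$S\cap N(x),\qquad S\cap N(y),\qquad S\cap N(r)\cap N(C)\quad(r\in R).$$
By (a) and (b), the displayed sets have total cost at most $2k$. ∎

## 4. Proof of the theorem

We show, for $d=k+1,k,\dots,2$, that every $d$-fold set $T$ has cost at most
$$f(d)=(k+1)(4k^2)^{k+1-d}.$$

For $d=k+1$, this is Lemma 3. For smaller $d$, apply Lemma 4 to two of the $d$ paths, taking $Q$ in $B$. Every nonempty $T_z$ is $(d+1)$-fold, because deleting $z$ splits its path into two anticomplete paths that both dominate $T_z$. Thus
$$\mu(T)\le 2k^2f(d+1)+2k^3\le 4k^2f(d+1)=f(d).$$

By Lemma 2, $S$ is dominated by a union of fewer than $k$ paths in $A$, and also by a union of fewer than $k$ paths in $B$. So $S$ is a union of fewer than $k^2$ sets $S\cap N(P)\cap N(Q)$, where $P\subseteq A$ and $Q\subseteq B$ are paths. These sets are $2$-fold, and hence
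$$\mu(S)\le k^2f(2)\le M:=k(4k^2)^k.$$

Thus some union $U$ of at most $M$ traces contains $S$ and avoids $A$. Then $A$ is a component of $G-U$, and $S=N(A)$. So $S$ is determined by these traces and one vertex of $A$. By Lemma 1, the number of minimal separators is at most
$$n\,(n^{k+1}+1)^M\le n^{(k+2)M+1}.\tag{2}$$
Since $(k+2)M+1\le(4k^2)^{k+1}$, the theorem follows. ∎

## 5. Two optional complements

Nothing in this section is needed for the theorem. We keep the notation and the assumption $n,k\ge2$. For any $M$, (2) bounds the number of minimal separators of cost at most $M$.

### A smaller degree

Recursing into both halves of each split path reduces the depth of the induction to $O(\log k)$.

**Proposition 5.** *Under the hypotheses of the theorem, $G$ has at most $n^{k^{O(\log k)}}$ minimal separators.*

*Proof.* **Step 1.** Let $\mathcal R$ be a family of $r$ pairwise anticomplete paths in $A\cup B$, and let $Q\in\mathcal R$ lie in $B$. Suppose that every vertex of $T\subseteq S$ has neighbours in $Q$ and in at least $k$ other members of $\mathcal R$. We show that $\mu(T)\le r(k+1)$.

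For nonempty $T$, choose $v,y,C$ as in Lemma 3. Let $D$ consist of $v$ and its neighbours in the members of $\mathcal R\setminus\{Q\}$. Put $T^-=T\setminus(N(y)\cup N(D))$. As before, Lemma 2, (a) and (b) give $\mu(T\setminus T^-)\le k+1$.

Take $k$ members $P_1,\dots,P_k\ne Q$ containing neighbours of $v$. Suppose that each also has a neighbour in $T^-$. Shortest paths from $v$ to $T^-$ through the $P_i$ then give a $k$-creature as in Lemma 3, once the connected set $C\cup T^-$ is added to $L$.

So fewer members of $\mathcal R$ have a neighbour in $T^-$ than in $T$. Repeat with $T^-$ in place of $T$. The set is empty after at most $r$ rounds.

**Step 2.** Let $P\subseteq A$ and $Q\subseteq B$ be paths, and put $T=S\cap N(P)\cap N(Q)$. Given $Z\subseteq P\cup Q$, a *cell* is a pair consisting of a component of $P-Z$ and a component of $Q-Z$. A vertex *sees* a cell if it has neighbours in both components.

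We claim that for every $j\ge0$ there are $Z\subseteq P\cup Q$ and $E\subseteq S$ such that:

- $S\cap N(Z)\subseteq E$;
- $|Z|+\mu(E)\le(6k^3)^j$;
- every vertex of $T\setminus E$ sees at least $2^j$ cells.

For $j=0$, take both sets empty. To pass from $j$ to $j+1$, take $Z_0$ from Lemma 4 and put
$$E_0=\Big(T\setminus\bigcup_{z\in Z_0}T_z\Big)\cup\big(S\cap N(Z_0)\big).$$
Each $z\in Z_0$ with $T_z\ne\emptyset$ splits one path. This gives two pairs of paths, either $(P_1,Q),(P_2,Q)$ or $(P,Q_1),(P,Q_2)$. Apply induction to all these pairs, of which there are at most $4k^2$. Let $Z$ and $E$ be the unions of the resulting sets with $Z_0$ and $E_0$, respectively. Then
$$|Z|+\mu(E)\le 2k^3+4k^2+4k^2(6k^3)^j\le(6k^3)^{j+1}.$$

A vertex $s\in T\setminus E$ lies in some $T_z$ with $z\in Z_0$, and sees at least $2^j$ cells in each of the two corresponding pairs. Deleting the other vertices of $Z$ cannot lower these numbers, since none is adjacent to $s$. The two collections of cells are disjoint, which proves the claim.

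**Step 3.** Take $j=\lceil2\log_2k\rceil$ and $h=(6k^3)^j=k^{O(\log k)}$. Let $\mathcal R$ consist of the at most $h+2$ components of $P-Z$ and $Q-Z$. A vertex of $T\setminus E$ sees at least $k^2$ cells. It therefore has neighbours in at least $2k$ members of $\mathcal R$, including one in $B$.

Applying Step 1 once for each member in $B$ gives $\mu(T)\le h+(h+2)^2(k+1)$. As in Section 4, $S$ is a union of fewer than $k^2$ such sets $T$. Now apply (2). ∎

### The intermediate theorem of [2]

Our proof bypasses [2, Theorem 4], but that result also follows quickly. Its Claims 1–3 become three applications of Lemma 2. Note that Lemmas 1 and 2 and the count (2) do not use the excluded ladder.

**Proposition 6** ([2]). *If $G$ has no $k$-creature, then at most $n^{(k+2)k^2\ell+1}$ minimal separators $S$ satisfy $\zeta(S)\le\ell$.*

*Proof.* Call two vertices of $S$ *close* if they are equal, adjacent, or have a common neighbour outside $S$. We show that every nonempty $T\subseteq S$ contains a vertex $v$ such that the vertices of $T$ close to $v$ form a set of cost at most $k^2$. Removing such sets greedily exhausts $S$ in at most $\zeta(S)$ rounds, and then (2) applies.

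Order $B$ so that every nonempty initial segment is connected. Choose $v\in T$ whose first neighbour $y$ in $B$ is latest, and let $C$ be the segment before $y$. Then $T\setminus N(y)\subseteq N(C)$, so by (a) we may assume $C\neq\emptyset$. Put
$$D_1=\{v\}\cup\big(N(v)\setminus(S\cup B)\big),\qquad D_2=\{v\}\cup(N(v)\cap B).$$
Every vertex close to $v$ lies in $N(y)\cup N(D_1)\cup N(D_2)$. Lemma 2 for $C$ and $D_1$, with (a) and (b), shows that $T\cap(N(y)\cup N(D_1))$ has cost at most $k+1$. Let $T'$ be the rest of $T$.

Apply Lemma 2 to $C$ and $A\cup\{v\}$, with root $v$. The first two vertices of each resulting path lie in $D_1$. Removing them leaves fewer than $k$ paths $R\subseteq A$, each anticomplete to $D_2$, whose union dominates $T'$.

Since $v$ has no neighbour in $T'$, Lemma 2 for $R$ and $D_2$, with (a), gives $\mu(T'\cap N(R)\cap N(D_2))\le k-1$. The total cost is at most $k+1+(k-1)^2\le k^2$. ∎
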